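\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\F{\mathbb F}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\Lie[1]{\mathfrak{#1}}
\newcommand\group[1]{\mathrm{#1}}
\newcommand\g{\Lie g}
\newcommand\n{\Lie n}
\newcommand\q{\Lie q}
\newcommand\s{\Lie s}
\newcommand\uu{\Lie u}
\newcommand\nb{\overline{\Lie n}}
\newcommand\nC{\Lie n_{\mc C}}
\newcommand\RR{\mc R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diag{diag}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}

\begin{document}

\title{The multicontact group of a Hessenberg manifold}
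\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper determines the multicontact vector fields and the multicontact
mappings of the Hessenberg submanifolds of G/P, where G is a real simple Lie
group of rank $\ell\geq2$ and P is a minimal parabolic subgroup. Such a
manifold is described by a set $\RR$ of positive restricted roots. The
complement $\mc C$ of $\RR$ labels an ideal $\nC$ of the Iwasawa algebra $\n$,
and the manifold is locally the nilpotent group
$\group S=\group N/\group N_{\mc C}$. A known reduction allows us to suppose
that $\RR$ contains the simple roots and the sums of two adjacent ones, and we
assume nothing else. Let $\q$ be the normalizer of $\nC$ in the Lie algebra
$\g$ of G. We prove that the Lie algebra $MC(\group S)$ of multicontact vector
fields is $\q/\nC$ for all pairs $(\g,\RR)$ outside three explicit families.
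In those families S is also the local model of a Hessenberg set for a second
simple Lie algebra, and the same formula holds when it is computed in that
algebra (Theorem~\ref{main}). We then integrate this result: every locally
bi-Lipschitz multicontact mapping on a connected open set comes from a unique
element of an explicit Lie group $\group Q/\group N_{\mc C}$
(Theorem~\ref{liouville}). It follows from Theorem~\ref{main} that the general
formula for $MC(\group S)$ conjectured by A.~Ottazzi in \cite{O1} is false.

\medskip
The model for statements of this kind is Liouville's theorem on conformal maps
of $\R^3$. It was carried over to the Heisenberg group by Kor\'anyi and Reimann
\cite{KR}, and Pansu \cite{Pa} found that on the quaternionic and octonionic
boundaries the contact condition alone forces rigidity. Yamaguchi \cite{Ym}
treated general parabolic quotients infinitesimally, with the prolongation
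theory of Tanaka \cite{Ta}. Multicontact structures are due to Cowling,
De~Mari, Kor\'anyi and Reimann \cite{CDKR1,CDKR2}. They proved that, in rank at
least two, the multicontact vector fields of G/P come from $\g$ and its $C^2$
multicontact mappings from $\Aut(\g)$.

Hessenberg manifolds, for which we refer to \cite{DPS,DP}, were given a
multicontact structure in Ottazzi's thesis \cite{O1}; see also \cite{O2}. It is
shown there that $\q/\nC$ always embeds in $MC(\group S)$. The main theorem
\cite[\S4.3]{O1} gives equality when $\ell>2$ and, for each maximal root $\mu$
of $\RR$, the root spaces in the ``shadow'' below $\mu$ span a subalgebra. This
hypothesis is automatic in type $A_\ell$. In the other types it is restrictive,
since it makes each $\mu$ the highest root of a subdiagram. The thesis ends with
an example in $\Lie{sp}(2,\R)$ where the embedding is proper, and with the
conjecture mentioned above. For mappings it proves only that a group with Lie
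algebra $\q/\nC$ acts. Later work on Carnot groups \cite{DO,OW} gives conditions
for finite dimensionality, which do not identify the algebra. Prolongations of
related nilpotent algebras, arising from differential equations of finite type,
were computed by Yamaguchi and Yatsui \cite{YY}.

\medskip
We now describe the proof. Instead of solving the multicontact equations one
shadow at a time, we bound the dimension of the Tanaka prolongation $\s$, which
is graded by the root lattice. The first step shows that two things control
this dimension: the component $\s_0$ of weight zero, and the set of simple roots
$\delta$ with $\s_{-\delta}\neq0$. The idea of locating the radical of a
prolongation goes back at least to Yatsui \cite{Yt}, and was used recently by
Kruglikov \cite{Kr} when the first stratum is irreducible. The second step
computes $\s_0$. Here we regard the bracket of two adjacent root spaces as a
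Clifford module, as Ciatti does in \cite{Ci}, and we use the classification of
real simple Lie algebras. In the third step, each nonzero $\s_{-\delta}$ yields
a reflection of the weights of $\s$. Either this is the usual simple reflection,
and then $\g_{-\delta}\subset\q$, or the pair $(\g,\RR)$ is in one of the three
families.

Sections~\ref{prel} and~\ref{hess} collect the prerequisites and introduce the
exceptional families. Section~\ref{fields} treats vector fields and
Section~\ref{maps} mappings. In Section~\ref{contact} we give a sharp height
condition under which every contact vector field is multicontact. The
counter-examples to the conjecture are in Section~\ref{counter}.

\section{Preliminaries}\label{prel}

\subsection{Simple Lie algebras}
Our references are \cite{He,Kn}. Let $\g$ be a real simple Lie algebra of real
rank $\ell\geq2$, with Cartan involution $\theta$, Killing form $B$ and Cartan
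subspace $\Lie a$. Write
\[
\g=\g_0\oplus\bigoplus_{\gamma\in\Sigma}\g_\gamma,\qquad
\g_0=\Lie m\oplus\Lie a,\qquad m_\gamma=\dim\g_\gamma,
\]
for the restricted root decomposition. Let $\Sigma_+$ be the set of positive
roots and $\Delta$ the set of simple roots. The sums of the positive, negative
and simple root spaces are $\n$, $\nb$ and $\n_1$. We write
$\gamma'\preceq\gamma$ if $\gamma-\gamma'$ is a nonnegative combination of
simple roots, and $\supp\gamma$ for the set of simple roots that occur in
$\gamma$. Two distinct simple roots are \emph{adjacent} if their sum is a root.
The reflection in $\delta$ is $s_\delta$.

Put $|X|^2=-B(X,\theta X)$. For $X\in\g_\delta$ we have
\begin{equation}\label{theta}
[\theta X,X]=|X|^2H_\delta,
\end{equation}
where $H_\delta\in\Lie a$ represents $\delta$. If $\delta,\eps$ are distinct
simple roots, $X\in\g_\delta$ and $Y\in\g_\eps$, then $[\theta X,Y]=0$. The
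transpose of $\ad X$ is $-\ad\theta X$, so \eqref{theta} gives
$|[X,Y]|^2=-(\delta,\eps)|X|^2|Y|^2$.

We need one family of coarser gradings as well. Let $\F=\R,\CC$ or $\HH$, and
let $\ell\geq2$, $m\geq1$. Divide the matrices of $\g=\Lie{sl}(\ell+m,\F)$ into
blocks, with $\ell+1$ diagonal blocks of sizes $1,\dots,1,m$. Let $\Lie a$
consist of the real diagonal matrices in $\g$ that are scalar on each block. The
nonzero weights of $\Lie a$ form a system $\Sigma$ of type $A_\ell$, and $\g_0$
is the block diagonal subalgebra. We call this a \emph{block grading}, and use
the same notation for it. The simple roots $\delta_1,\dots,\delta_\ell$ have
root spaces $\F,\dots,\F,\F^m$.

The following facts hold for both kinds of grading. The first three are standard
(see \cite{CDKR2,Kn,Ym}). The last was proved above for restricted roots, and is
clear for blocks.
\begin{itemize}
\item[(F1)] If $\gamma,\gamma',\gamma+\gamma'\in\Sigma$, then
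$[\g_\gamma,\g_{\gamma'}]=\g_{\gamma+\gamma'}$. The space $\n_1$ generates $\n$,
and $\n+\nb$ generates $\g$.
\item[(F2)] Each $\g_\delta$, $\delta\in\Delta$, is an irreducible
$\g_0$-module.
\item[(F3)] No nonzero element of $\g_0\oplus\nb$ commutes with $\n_1$.
\item[(F4)] If $\delta,\eps$ are adjacent, there is $c>0$ such that
$|[X,Y]|=c|X||Y|$ for all $X\in\g_\delta$ and $Y\in\g_\eps$.
\end{itemize}

\subsection{Prolongations}
Let $\uu=\uu_1\oplus\dots\oplus\uu_h$ be a stratified Lie algebra with simply
connected group S. Suppose that $\uu_1$ is given as a direct sum of subspaces
$\uu_\delta$, and let $\mc E_\delta$ be the corresponding left-invariant
subbundles of $T\group S$. A local diffeomorphism is \emph{multicontact} if its
differential preserves each $\mc E_\delta$. A smooth vector field $V$ is
multicontact if its flow is, that is, if $[V,X]$ is a section of $\mc E_\delta$
whenever $X$ is. We write $MC(\Omega)$ for the Lie algebra of such fields on an
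open set $\Omega$. When there is only one summand, we speak of \emph{contact}
mappings and vector fields.

Let $\s_0$ be the algebra of derivations of $\uu$ that preserve each
$\uu_\delta$. The \emph{prolongation} $\s$ of $(\uu,\s_0)$ is the largest
$\mathbb Z$-graded Lie algebra with positive part $\uu$ and zero part $\s_0$ in
which no nonzero element of degree $\leq0$ commutes with $\uu_1$. Our degrees
are opposite to the customary ones, so that they agree with heights of roots.

\begin{theorem}[Tanaka]\label{tanaka}
\hfill
\begin{itemize}
\item[(i)] Let $\Lie h=\{D\in\s_0:D[\uu,\uu]=0\}$, viewed in $\Lie{gl}(\uu_1)$.
Suppose that zero is the only symmetric bilinear map
$T:\uu_1\times\uu_1\to\uu_1$ with $T(X,\cdot)\in\Lie h$ for all $X$. Then $\s$
is finite dimensional.
\item[(ii)] If $\s$ is finite dimensional and $\Omega$ is connected, then
$\dim MC(\Omega)\leq\dim\s$.
\end{itemize}
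\end{theorem}

Part (i) is a special case of \cite[Corollary 2 to Theorem 11.1]{Ta}. Part (ii)
is Tanaka's bound for infinitesimal automorphisms \cite{Ta}; see also
\cite[\S2]{Ym} and \cite{Ze}.

\section{Hessenberg manifolds}\label{hess}

\subsection{The local model}
A set $\RR\subseteq\Sigma_+$ is a \emph{Hessenberg set} if it contains every
positive root $\gamma'$ such that $\gamma'\preceq\gamma$ for some
$\gamma\in\RR$. Put
\[
\mc C=\Sigma_+\setminus\RR,\qquad
\nC=\bigoplus_{\gamma\in\mc C}\g_\gamma,\qquad
\uu=\n/\nC=\bigoplus_{\gamma\in\RR}\uu_\gamma .
\]
We identify $\uu_\gamma$ with $\g_\gamma$ for $\gamma\in\RR$. The group
$\group S=\group N/\group N_{\mc C}$ carries the multicontact structure given by
the spaces $\uu_\delta$ with $\delta$ simple. These definitions make sense for
block gradings too.

For the restricted root grading, let P be the parabolic subgroup with Lie
algebra $\g_0\oplus\nb$, and let $H\in\Lie a$ be regular. The Hessenberg
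manifold is
\[
{\rm Hess}_\RR(H)=\Big\{g\group P:\Ad(g^{-1})H\in
\g_0\oplus\nb\oplus\bigoplus_{\gamma\in\RR}\g_\gamma\Big\}.
\]
Its intersection with the big cell N projects diffeomorphically onto S, and its
multicontact structure is the one transported from S \cite[\S4.1, \S4.3.1]{O1}.
We therefore work on S throughout.

Join two distinct simple roots of $\RR$ when their sum is in $\RR$. The support
of each root of $\RR$ lies in one component of the resulting graph. Hence S is a
direct product of groups of the same kind, one for each component, and
$MC(\group S)$ is the direct sum of their multicontact algebras
\cite[\S4.2.2]{O1}. A component with a single vertex gives a rank one Iwasawa
group with its horizontal bundle, for which the answer is classical. The algebra
is infinite dimensional for $\R^k$ and for the Heisenberg groups, and it is
$\Lie{sp}(1,k)$ or $\Lie f_{4(-20)}$ in the quaternionic and octonionic cases
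\cite{Pa,Ym}. Nothing is lost, then, by the following standing assumption:
\begin{equation}\label{conn}
\text{$\RR$ contains $\Delta$ and all sums of two adjacent simple roots.}
\end{equation}

Let $\q$ be the normalizer of $\nC$ in $\g$, and put
\[
J=\{\delta\in\Delta:(\RR+\delta)\cap\Sigma\subseteq\RR\},\qquad
\nb_J=\bigoplus_{\gamma\in\Sigma_+,\ \supp\gamma\subseteq J}\g_{-\gamma}.
\]

\begin{lemma}\label{norm}
We have $\q=\nb_J\oplus\g_0\oplus\n$. In particular,
\begin{equation}\label{dimq}
\dim\q/\nC=\dim\uu+\dim\g_0+
\sum_{\gamma\in\RR,\ \supp\gamma\subseteq J}m_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Since $\q$ contains $\g_0\oplus\n$, it is the parabolic subalgebra determined by
the simple roots $\delta$ with $\g_{-\delta}\subset\q$ \cite[\S VII.7]{Kn}. No
simple root is in $\mc C$. By (F1), therefore, $\g_{-\delta}$ normalizes $\nC$
exactly when no root of $\mc C$ has the form $\gamma+\delta$ with
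$\gamma\in\RR$, that is, when $\delta\in J$. Finally, a positive root supported
in $J$ lies in $\RR$, by induction on its height.
\end{proof}

\subsection{The exceptional pairs}\label{exc}
Suppose that the Dynkin diagram of $\Delta$ has a multiple bond, so that
$\Sigma$ is of type $B_\ell$, $C_\ell$, $BC_\ell$, $F_4$ or $G_2$. From now on
$\alpha$ is the shorter and $\beta$ the longer simple root on this bond. The
diagram is a path. The lists of roots show that each positive root is either a
sum of consecutive simple roots, each taken once, or is
$\succeq2\alpha+\beta$, or equals $2\alpha$. We call $\RR$ \emph{thin} if it
contains neither $2\alpha+\beta$ nor $2\alpha$. Thus $\RR$ is thin exactly when
it consists of sums of consecutive simple roots.

We say that $(\g,\RR)$ is \emph{exceptional} in the following cases. In each of
them we define a second graded simple Lie algebra $\hat\g$.
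\begin{itemize}
\item[(E1)] $\g$ is split ($\F=\R$) or complex ($\F=\CC$) of type $B_\ell$,
$C_\ell$, $F_4$ or $G_2$, and $\RR$ is thin. Here
$\hat\g=\Lie{sl}(\ell+1,\F)$.
\item[(E2)] $\RR$ is thin and $\g$ is isomorphic to one of
\begin{equation}\label{four}
\begin{aligned}
&\Lie{so}(\ell,\ell+m)&&(\F=\R,\ m\geq2),&\qquad
&\Lie{su}(\ell,\ell+m)&&(\F=\CC,\ m\geq1),\\
&\Lie{sp}(\ell,\ell+m)&&(\F=\HH,\ m\geq1),&
&\Lie{so}^*(4\ell+2)&&(\F=\HH,\ m=1).
\end{aligned}
\end{equation}
Here $\hat\g=\Lie{sl}(\ell+m,\F)$ with its block grading.
\item[(E3)] $\g$ is split or complex of type $G_2$, and
$\RR=\{\alpha,\beta,\alpha+\beta,2\alpha+\beta\}$. Here $\hat\g$ is,
respectively, the split or the complex algebra of type $B_2$.
\end{itemize}
All other pairs are called \emph{ordinary}, and so are all pairs in which $\g$
has a block grading. Objects attached to $\hat\g$ carry a hat. We identify
$\hat\Delta$ with $\Delta$ along the path, with $\alpha$ corresponding to
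$\delta_\ell$ in (E2) and to the short root in (E3). Then
$\RR\subseteq\hat\Sigma_+\subset\Sigma_+$, and $(\hat\g,\RR)$ is an ordinary
pair satisfying \eqref{conn}.

\begin{lemma}\label{change}
If $(\g,\RR)$ is exceptional, there is an isomorphism
$\n/\nC\cong\hat\n/\hat\n_{\hat{\mc C}}$ that respects the root spaces. Thus
$(\g,\RR)$ and $(\hat\g,\RR)$ have the same local model.
\end{lemma}

\begin{proof}
In (E1) and (E3) the root spaces are lines over $\R$ or $\CC$. The simple root
vectors generate $\uu$ over that field, and they satisfy the Serre relations of
$\hat\g$, because the weights of those relations are not in $\RR$. Hence $\uu$
is a graded quotient of $\hat\n$. The kernel is the sum of the root spaces not
labeled by $\RR$.

Each algebra in \eqref{four} is that of a form on
$\F^\ell\oplus\F^m\oplus\F^\ell$. The Gram matrix of the form and the elements
of $\g_0\oplus\n$ are, respectively,
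\begin{equation}\label{matrix}
\begin{bmatrix}0&0&I\\0&K&0\\ \pm I&0&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}T&x&z\\0&A&-K^{-1}x^*\\0&0&-T^*\end{bmatrix},
\end{equation}
where $T$ is upper triangular, $A^*K+KA=0$ and $z^*\pm z=0$. For
$\Lie{so}^*(4\ell+2)$ we take $K=i$ and the minus sign, and otherwise $K=I$ and
the plus sign. When $\F=\CC$ we work modulo imaginary scalar matrices. In the
usual coordinates, the entries of $T$ above the diagonal belong to the roots
$e_i-e_j$, the rows of $x$ to the roots $e_i$, and the entries of $z$ to the
roots $e_i+e_j$. Also $\alpha=e_\ell$ and $\beta=e_{\ell-1}-e_\ell$. Deleting
the last $\ell$ rows and columns is a homomorphism of $\n$ onto $\hat\n$. Its
kernel is the $z$-block, which lies in $\nC$ when $\RR$ is thin.
\end{proof}

\section{Multicontact vector fields}\label{fields}

\subsection{The solutions given by the normalizer}
Let $\group G_0$ be the group of all automorphisms of $\g$ that preserve each
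root space. Its Lie algebra is $\g_0$. We regard N, $\group N_{\mc C}$ and
$\overline{\group N}_J=\exp\nb_J$ as subgroups of $\Aut(\g)$. Let Q be the
subgroup generated by $\group G_0$ and $\exp\q$, and put
\[
\group Q_0=\group G_0\overline{\group N}_J\group N_{\mc C},\qquad
\q_0=\g_0\oplus\nb_J\oplus\nC .
\]
The algebras $\q$ and $\q_0$ contain $\g_0$, so they are self-normalizing. Hence
Q and $\group Q_0$ are open in the normalizers of $\q$ and $\q_0$ in $\Aut(\g)$,
and in particular they are closed. Since
$\group N\cap\group G_0\overline{\group N}_J$ is trivial, we have
$\group N\cap\group Q_0=\group N_{\mc C}$. Therefore S is identified with the
open N-orbit of the base point in $\group Q/\group Q_0$. The normal subgroup
$\group N_{\mc C}$ of Q acts trivially on $\group Q/\group Q_0$. For $Z\in\q$,
let $\tau(Z)$ be the vector field on S induced by $\exp(-tZ)$.

The next statement is essentially in \cite[\S4.2.3, \S4.3.1]{O1}. We give a
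proof because we need it for block gradings and for the disconnected group Q.

\begin{prop}\label{incl}
The group $\group Q$ acts locally on $\group S$ by multicontact mappings. For
each nonempty open $\Omega\subseteq\group S$, the map $\tau$ induces an
injective homomorphism $\q/\nC\to MC(\Omega)$.
\end{prop}

\begin{proof}
For $\delta\in\Delta$ we have
$[\nb_J,\g_\delta]\subseteq\q\cap(\g_0\oplus\nb)\subseteq\q_0$. Hence
$\g_\delta+\q_0$ is stable under $\group Q_0$, and it defines a Q-invariant
subbundle of the tangent bundle of $\group Q/\group Q_0$. By N-invariance, its
restriction to S is $\mc E_\delta$.

If $\tau(Z)$ vanishes on $\Omega$, it vanishes on S, by analyticity. The set of
such $Z$ is thus an ideal of $\q$ between $\nC$ and $\q_0$. It is graded, being
stable under $\Lie a$. If it were larger than $\nC$, repeated use of (F3) would
give a nonzero element of $\n_1$ in it. This is impossible, since
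$\n_1\cap\q_0=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\g$ be a real simple Lie algebra of real rank at least two, and let $\RR$
be any Hessenberg set satisfying \eqref{conn}. Let $\Omega$ be a nonempty
connected open subset of $\group S$.
\begin{itemize}
\item[(i)] If $(\g,\RR)$ is ordinary, then $MC(\Omega)=\tau(\q)\cong\q/\nC$.
\item[(ii)] If $(\g,\RR)$ is one of the exceptional pairs {\rm(E1)--(E3)}, then
$MC(\Omega)\cong\hat\q/\hat\n_{\hat{\mc C}}$, where $\hat\q$ is the normalizer
of $\hat\n_{\hat{\mc C}}$ in $\hat\g$.
\end{itemize}
\end{theorem}

We shall prove (i) for both kinds of grading. Then (ii) follows from
Lemma~\ref{change}. In view of Theorem~\ref{tanaka} and Proposition~\ref{incl},
it is enough to show that the prolongation $\s$ of $(\uu,\s_0)$ has dimension at
most \eqref{dimq}.

\subsection{The weights of the prolongation}
By (F3) we may regard $\g_0$ as a subalgebra of $\s_0$. The elements of $\s_0$
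preserve every $\uu_\gamma$, because $\uu_1$ generates $\uu$. Thus $\Lie a$ is
central in $\s_0$. Iterated brackets with $\uu_1$ embed the part of $\s$ of
degree $-k$ into $\operatorname{Hom}(\uu_1^{\otimes k},\s_0)$, and this
embedding commutes with $\Lie a$. Hence $\s$ is the direct sum of its weight
spaces $\s_\lambda$, and
\begin{equation}\label{weights}
\text{a weight of $\s$ is in $\RR$, or is zero, or is minus a sum of simple
roots.}
\end{equation}
The zero weight space is $\s_0$. Put
$J'=\{\delta\in\Delta:\s_{-\delta}\neq0\}$.

\begin{prop}\label{shape}
The algebra $\s$ is finite dimensional, and
\begin{equation}\label{dims}
\dim\s\leq\dim\uu+\dim\s_0+
\sum_{\gamma\in\RR,\ \supp\gamma\subseteq J'}m_\gamma .
\end{equation}
If $\delta\in J'$, there is an $\Lie{sl}_2$-triple $(X,H,Y)$ with
$0\neq X\in\uu_\delta$, $H\in\s_0$ and $Y\in\s_{-\delta}$.
\end{prop}

\begin{proof}
Let $T$ be as in Theorem~\ref{tanaka}(i). If $X\in\uu_\delta$ and
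$Z\in\uu_\eps$ with $\delta\neq\eps$, then
$T(X,Z)\in\uu_\delta\cap\uu_\eps=0$. Now take $X,X'\in\uu_\delta$, a simple root
$\eps$ adjacent to $\delta$, and $0\neq Z\in\uu_\eps$. The derivation
$T(X,\cdot)$ annihilates both $Z$ and $[X',Z]$, so $[T(X,X'),Z]=0$. By (F4),
$T(X,X')=0$. Thus $T=0$, and $\s$ is finite dimensional.

Let $\Lie v=[\s,\operatorname{rad}\s]$. This is a nilpotent ideal, it is the sum
of its weight spaces, and $\s/\Lie v$ is reductive. The ideal $\Lie v_0$ of
$\s_0$ acts on $\uu_\delta$ by nilpotent operators. Their common kernel is
nonzero by Engel's theorem, and it is stable under $\g_0$. By (F2) it is all of
$\uu_\delta$. Hence $\Lie v_0=0$. A nonzero element of $\Lie v$ of negative
degree would give a nonzero element of $\Lie v_0$ by brackets with $\uu_1$. We
conclude that $\Lie v\subseteq\uu$.

The Killing form of $\s/\Lie v$ pairs the spaces of opposite nonzero weights
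nondegenerately. So, for each nonempty sum $\lambda$ of simple roots,
\[
\dim\s_{-\lambda}=\dim(\uu_\lambda/\Lie v_\lambda),
\]
where $\uu_\lambda=0$ if $\lambda\notin\RR$. If $\delta\notin J'$, this gives
$\uu_\delta\subseteq\Lie v$. Since $\Lie v$ is an ideal and $\uu_1$ generates
$\uu$, we then have $\uu_\lambda\subseteq\Lie v$ whenever
$\delta\in\supp\lambda$. This proves \eqref{dims}.

If $\delta\in J'$, then $\Lie v_\delta\neq\uu_\delta$, so $\Lie v_\delta=0$ by
(F2). Thus $\Lie v$ has no components of weight $0$ or $\pm\delta$, and it
suffices to find the triple in $\s/\Lie v$. There, any nonzero
$X\in\uu_\delta$ is a nilpotent element of the semisimple part. The graded form
of the Jacobson--Morozov theorem completes it to a triple with $H$ of weight $0$
and $Y$ of weight $-\delta$.
\end{proof}

\subsection{The component of weight zero}
Put $d(p)=1+p(p-1)/2$, the dimension of the conformal algebra $\Lie{co}(p)$, and
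put
\[
c(r,rk)=rk^2\quad(r=1,2,4),\qquad c(3,4)=4,\qquad c(6,8)=2,\qquad c(8,8)=1 .
\]

\begin{lemma}\label{edge}
Let $\delta,\eps$ be adjacent simple roots with $m_{\delta+\eps}=m_\eps$.
\begin{itemize}
\item[(i)] The restrictions to $\uu_\delta$ of the elements of $\s_0$ form a
space of dimension at most $d(m_\delta)$.
\item[(ii)] The restrictions to $\uu_\eps$ of the elements of $\s_0$ that vanish
on $\uu_\delta$ form a space of dimension at most $c(m_\delta,m_\eps)$, whenever
this number is defined.
\end{itemize}
\end{lemma}

For restricted roots the hypothesis holds if $\delta$ is at least as long as
$\eps$, since then $s_\delta\eps=\delta+\eps$. In a block grading it holds for
$(\delta,\eps)=(\delta_i,\delta_{i+1})$.

\begin{proof}
For $X\in\uu_\delta$, let $L_X:\uu_\eps\to\uu_{\delta+\eps}$ be the restriction
of $\ad X$. By (F4) we may rescale the norm of $\uu_{\delta+\eps}$ so that
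$L_X^tL_X=|X|^2I$. Then $|\det L_X|=|X|^{m_\eps}$ in orthonormal bases. If
$D\in\s_0$, then $L_{e^{tD}X}=e^{tD}L_Xe^{-tD}$. Taking determinants, we see
that $e^{tD}$ is a similarity of $\uu_\delta$. This proves (i).

Let $X_1,\dots,X_p$ be an orthonormal basis of $\uu_\delta$. By polarization,
the operators $L_{X_1}^{-1}L_{X_j}$, $2\leq j\leq p$, are anticommuting complex
structures on $\uu_\eps$. They make $\uu_\eps$ a module over a Clifford algebra,
which for $p=1,2,3,4,6,8$ is
\[
\R,\qquad\CC,\qquad\HH,\qquad\HH\oplus\HH,\qquad M_4(\CC),\qquad
M_8(\R)\oplus M_8(\R).
\]
In each case the commutant has dimension at most $c(p,m_\eps)$. If $D$ vanishes
on $\uu_\delta$, then $DL_X=L_XD$ for all $X$, so the restriction of $D$ to
$\uu_\eps$ lies in the commutant.
\end{proof}

\begin{prop}\label{zero}
If $(\g,\RR)$ is ordinary, then $\s_0=\g_0$.
\end{prop}

\begin{proof}
An element of $\s_0$ is determined by its restrictions to the simple root
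spaces. So we can bound $\dim\s_0$ by ordering the simple roots and restricting
to each root space the derivations that vanish on the earlier ones. A root of
multiplicity one contributes at most $1$. For the other roots we use
Lemma~\ref{edge}: part (i) for the first root, and part (ii), with an earlier
adjacent root as $\delta$, for each later one.

\smallskip
\emph{Block gradings.} Let $r=\dim_\R\F$. The order
$\delta_1,\dots,\delta_\ell$ gives
\[
\dim\s_0\leq d(r)+r(\ell-2)+rm^2 .
\]
For $r=1,2,4$ the right side is $\ell+m^2-1$, $2(\ell+m^2-1)$ and
$4(\ell+m^2)-1$. In each case this is $\dim\g_0$.

\smallskip
\emph{Algebras not in \eqref{four}.} Recall that
$\Lie{su}(2,2)\cong\Lie{so}(2,4)$ and $\Lie{so}^*(8)\cong\Lie{so}(2,6)$. By the
classification (\cite[Ch.~X, Table VI]{He}, \cite[Appendix C]{Kn}), the table
below lists all the remaining algebras. Its third column gives the
multiplicities of the simple roots in the order that we use. In the first two
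rows we start at a long root and move away from it in the diagram. In the other
rows we go along the diagram from one end. Whenever Lemma~\ref{edge} is applied,
$\delta$ is at least as long as $\eps$.
\[
\renewcommand\arraystretch{1.15}
\begin{array}{l|c|l|l|l}
\g&\Sigma&\text{multiplicities}&\text{bound for }\dim\s_0&\Lie m\\ \hline
\text{split}&&1,\dots,1&\ell&0\\
\text{complex}&&2,\dots,2&2\ell&\R^\ell\\
\Lie{sl}(\ell+1,\HH)&A_\ell&4,\dots,4&7+4(\ell-1)&\Lie{sp}(1)^{\ell+1}\\
\Lie e_{6(-26)}&A_2&8,8&29+1&\Lie{so}(8)\\
\Lie{su}(\ell,\ell),\ \ell\geq3&C_\ell&2,\dots,2,1&2(\ell-1)+1&\R^{\ell-1}\\
\Lie{so}^*(4\ell),\ \ell\geq3&C_\ell&4,\dots,4,1&7+4(\ell-2)+1&\Lie{sp}(1)^\ell\\
\Lie e_{7(-25)}&C_3&8,8,1&29+1+1&\Lie{so}(8)\\
\Lie{sp}(\ell,\ell)&C_\ell&3,4,\dots,4&4+4(\ell-1)&\Lie{sp}(1)^\ell\\
\Lie e_{6(2)}&F_4&2,2,1,1&2+2+1+1&\R^2\\
\Lie e_{7(-5)}&F_4&4,4,1,1&7+4+1+1&\Lie{sp}(1)^3\\
\Lie e_{8(-24)}&F_4&8,8,1,1&29+1+1+1&\Lie{so}(8)\\
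\Lie e_{6(-14)}&BC_2&6,8&16+2&\Lie{so}(6)\oplus\R
\end{array}
\]
In every row the bound equals $\ell+\dim\Lie m=\dim\g_0$.

\smallskip
\emph{The algebras in \eqref{four}.} Now $\RR$ is not thin. So
$2\alpha+\beta\in\RR$ if $\F=\R$, and $2\alpha\in\RR$ otherwise. Let
$D\in\s_0$. It descends to the quotient of $\uu$ by the root spaces of the roots
$e_i+e_j$, and this quotient belongs to a thin Hessenberg set. By
Lemma~\ref{change} and the case of block gradings, $D$ acts on $\uu_1$ as the
bracket with a matrix $\diag(T,A)$, where $T$ is diagonal and
$A\in\Lie{gl}(m,\F)$. By \eqref{matrix} we can subtract an element of $\g_0$ and
suppose that $T=0$. Then $D$ vanishes on the simple root spaces other than
$\uu_\alpha$, and acts on the row vectors $x\in\uu_\alpha=\F^m$ by
$x\mapsto-xA$. Real scalars $A$ are induced by $\Lie a$. It remains to prove
that
\begin{equation}\label{goal}
A\in\R I+\{A':A'^*K+KA'=0\}.
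\end{equation}
For $x,y\in\uu_\alpha$, formula \eqref{matrix} gives
$[x,y]=yK^{-1}x^*-xK^{-1}y^*$.

Suppose that $K=I$. If $\F\neq\R$, then $xy^*=0$ if and only if $[bx,y]=0$ in
$\uu$ for all $b\in\F$. If $\F=\R$, then $xy^*=0$ if and only if
$[x,[y,\uu_\beta]]=0$ in $\uu$. In both cases the $\F$-linear maps
$x\mapsto xe^{tA}$ preserve orthogonality, because they come from automorphisms
of $\uu$. They are therefore similarities, so $A+A^*\in\R I$. This is
\eqref{goal}.

Suppose that $K=i$. Then $[x,y]=2\operatorname{Re}(xi\bar y)$, and $D$ acts on
the line $\uu_{2\alpha}$ by a real scalar. Hence $Ai+i\bar A\in\R i$. This means
that $A\in\R+\R i$, which is \eqref{goal} again.
\end{proof}

\subsection{The negative simple roots}

\begin{prop}\label{negative}
If $(\g,\RR)$ is ordinary, then $J'\subseteq J$.
\end{prop}

\begin{proof}
Let $\delta\in J'$, and take a triple $(X,H,Y)$ as in Proposition~\ref{shape}.
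By \eqref{weights}, $Y$ commutes with $\uu_\eta$ whenever
$\delta\notin\supp\eta$.

\smallskip
\emph{Block gradings.} Suppose that $\gamma\in\RR$ and
$\gamma+\delta\in\mc C$. By \eqref{conn}, $\gamma$ is not simple. Write
$\gamma=\eps+\eta$, where $\eps$ is the simple root of $\supp\gamma$ adjacent to
$\delta$. Then $\eta$ is a root, and its support contains neither $\delta$ nor a
neighbour of $\delta$. Both $X$ and $Y$ commute with $\uu_\gamma$ and
$\uu_\eta$, and hence so does $H$. It follows that
$[[H,\uu_\eps],\uu_\eta]=0$. Up to sign, the bracket
$\uu_\eps\times\uu_\eta\to\uu_\gamma$ is the product of a scalar and a row
vector, so it has no zero divisors. Therefore $[H,\uu_\eps]=0$. In a finite
dimensional $\Lie{sl}_2$-module, a vector annihilated by $H$ and $Y$ is
annihilated by $X$. So $[X,\uu_\eps]=0$, contrary to (F4). Hence $\delta\in J$.

\smallskip
\emph{Restricted root gradings.} By Proposition~\ref{zero},
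$H\in\Lie m\oplus\Lie a$. The eigenvalues of $H$ are real, while $\Lie m$ acts
on each root space by skew-symmetric operators. By (F3) we get $H\in\Lie a$.
Clearly $\delta(H)=2$.

For a simple root $\eps\neq\delta$, let $p_\eps$ be the largest integer $k$ with
$\eps+k\delta\in\RR$. Then $\bigoplus_{k=0}^{p_\eps}\uu_{\eps+k\delta}$ is a
module over the triple, and $H$ acts on its summands by the scalars
$\eps(H)+2k$. The symmetry of the eigenvalues gives
\begin{equation}\label{string}
\eps(H)=-p_\eps,\qquad m_\eps=m_{\eps+p_\eps\delta}.
\end{equation}

We claim that $p_\eps=-2(\eps,\delta)/(\delta,\delta)$ for all such $\eps$, that
is, that the whole $\delta$-string through $\eps$ lies in $\RR$. Suppose not. By
\eqref{conn}, we must have $\delta=\alpha$ and $\eps=\beta$. If $\Sigma$ is of
type $G_2$, then $\g$ is split or complex and $3\alpha+\beta\notin\RR$. The pair
is then of type (E1) or (E3), a contradiction. Otherwise $p_\beta=1$, so that
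$2\alpha+\beta\notin\RR$. If $2\alpha\in\RR$, take $0\neq Z\in\uu_{2\alpha}$.
Since $[H,Z]=4Z$, the element $[Y,Z]\in\uu_\alpha$ is not zero. It commutes with
$\uu_\beta$, because $Y$ and $Z$ do, and this contradicts (F4). Hence $\RR$ is
thin. Moreover $m_\beta=m_{\alpha+\beta}=m_\alpha$, by \eqref{string} and the
equality $s_\beta\alpha=\alpha+\beta$. In the table above, $m_\alpha=m_\beta$
occurs only for split and complex algebras. The algebras missing from the table
are those in \eqref{four}. So the pair is of type (E1) or (E2), again a
contradiction. The claim is proved.

By the claim and \eqref{string}, $H$ is the coroot of $\delta$. The automorphism
$e^{\ad X}e^{-\ad Y}e^{\ad X}$ of $\s$ sends $H$ to $-H$ and fixes
$\ker\delta\subset\Lie a$. The set of weights of $\s$ is therefore stable under
$s_\delta$.

Let $\gamma\in\RR$ and $\gamma+\delta\in\Sigma$. If $\gamma\neq\delta$, the
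$\delta$-string through $\gamma$ consists of positive roots. Its lowest element
$\gamma_0$ is in $\RR$. Its highest element $s_\delta\gamma_0$ is then a
positive weight of $\s$, so it is in $\RR$. Since
$\gamma+\delta\preceq s_\delta\gamma_0$, we get $\gamma+\delta\in\RR$. If
$\gamma=\delta$, then $\Sigma$ is of type $BC_\ell$ and $\delta=\alpha$. The
claim gives $2\alpha+\beta\in\RR$, whence $2\alpha\in\RR$. Thus $\delta\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\g,\RR)$ be ordinary. By Propositions~\ref{zero} and~\ref{negative}, the
right side of \eqref{dims} is at most \eqref{dimq}. Together with
Proposition~\ref{incl} and Theorem~\ref{tanaka}(ii), this gives
\[
\dim\q/\nC\leq\dim MC(\Omega)\leq\dim\s\leq\dim\q/\nC .
\]
This proves (i). Part (ii) is (i) for the pair $(\hat\g,\RR)$, by
Lemma~\ref{change}.
\end{proof}

We can now say exactly when the formula of \cite{O1} holds.

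\begin{cor}\label{when}
The embedding $\q/\nC\to MC(\group S)$ fails to be onto if and only if
$(\g,\RR)$ is exceptional and at least one of the following holds:
\begin{itemize}
\item[(a)] $(\RR+\alpha)\cap\hat\Sigma\subseteq\RR$;
\item[(b)] the pair is of type {\rm(E2)}, with $m\geq2$ or
$\g=\Lie{so}^*(4\ell+2)$.
\end{itemize}
In particular, it is onto for every $\RR$ satisfying \eqref{conn} in types
$A_\ell$, $D_\ell$ and $E_\ell$.
\end{cor}

\begin{proof}
For an exceptional pair, compare \eqref{dimq} for $\g$ and for $\hat\g$. We have
$\dim\g_0\leq\dim\hat\g_0$. The inequality is strict exactly when the pair is of
type (E2) and the right side of \eqref{goal} is not all of $\Lie{gl}(m,\F)$.
This is case (b). Next, $J\subseteq\hat J$ because $\hat\Sigma\subset\Sigma$,
and $\alpha\notin J$ because the $\alpha$-string through $\beta$ leaves $\RR$.
Condition (a) says that $\alpha\in\hat J$, and it always holds in (E3). In (E1)
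and (E2), every root of $\Sigma_+\setminus\hat\Sigma_+$ contains $\alpha$ at
least twice, so $J$ and $\hat J$ can differ only at $\alpha$. Thus
$J\neq\hat J$ exactly in case (a).
\end{proof}

\section{Multicontact mappings}\label{maps}

By Lemma~\ref{change}, every local model comes from an ordinary pair. So the
next theorem covers all Hessenberg sets satisfying \eqref{conn}, provided that
in the exceptional cases Q and $\group N_{\mc C}$ are formed in $\hat\g$.
Lipschitz conditions refer to any Riemannian metric on S; in particular, the
theorem applies to $C^1$ diffeomorphisms.

\begin{theorem}\label{liouville}
Let $(\g,\RR)$ be ordinary. Let $f:\Omega\to\Omega'$ be a locally bi-Lipschitz
homeomorphism between nonempty connected open subsets of $\group S$. Suppose
that, at almost every point, its differential maps each $\mc E_\delta$ into
$\mc E_\delta$. Then $f$ is the restriction of the action of a unique element of
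$\group Q/\group N_{\mc C}$.
\end{theorem}

The proof needs two lemmas. In the first we smooth vector fields by convolution,
as in \cite{CDKR2}. Weak solutions are used in a similar way by Lelmi \cite{Le}
for $C^1$ contact mappings.

\begin{lemma}\label{smooth}
A mapping $f$ as in Theorem~\ref{liouville} is a smooth diffeomorphism.
\end{lemma}

\begin{proof}
The statement is local, and we use exponential coordinates $y^i$. Let $V$ be a
right-invariant vector field. Its flow $\phi_t$ consists of left translations.
Put $\psi_t=f\circ\phi_t\circ f^{-1}$. On a small ball and for small $t$, the
maps $\psi_t$ are uniformly Lipschitz. Bi-Lipschitz maps preserve null sets, so
the chain rule shows that $d\psi_t$ preserves $\mc E_\delta$ almost everywhere.
The quotients $(\psi_t(y)-y)/t$ are uniformly bounded, and as $t\to0$ they
converge almost everywhere to the bounded vector field $W=f_*V$.

Let $X$ be a left-invariant section of $\mc E_\delta$, and let
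$\omega=\sum\omega_i\,dy^i$ be a left-invariant form that annihilates
$\mc E_\delta$. Both $(\psi_t^*\omega)(X)$ and $\omega(X)$ vanish. Hence, almost
everywhere,
\[
\sum_i\frac{\omega_i\circ\psi_t-\omega_i}{t}\,X\psi_t^i
+\sum_i\omega_i\,X\Big(\frac{\psi_t^i-y^i}{t}\Big)=0 .
\]
In the first sum, the quotients tend to $W\omega_i$ in $L^1$, and $X\psi_t^i$
tends to $X^i$ weakly$^*$ in $L^\infty$. The second sum converges in the sense
of distributions. In the limit we get
$\sum_i\big((W\omega_i)X^i+\omega_i\,XW^i\big)=0$. Since
$\sum_i\omega_iX^i=0$, this says that $\omega([X,W])=0$ as a distribution.

These equations for $W$ are linear and invariant under left translations.
Averaging the left translates of $W$ against a smooth approximate identity
therefore gives smooth multicontact vector fields on a smaller ball, which
converge to $W$ in $L^1$. They lie in the finite dimensional space $\tau(\q)$.
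So $W$ agrees almost everywhere on that ball with an element of $\tau(\q)$.

Thus, as $V$ runs through a frame, $Vf=W\circ f$ almost everywhere with $W$
smooth. It follows that $f$ is $C^1$, and then by induction that it is
$C^\infty$. Its differential is invertible because $f$ is locally bi-Lipschitz.
\end{proof}

\begin{lemma}\label{auto}
Let $(\g,\RR)$ be ordinary. Every automorphism $a$ of $\uu$ that preserves each
$\uu_\delta$ is induced by an element of $\group G_0$.
\end{lemma}

\begin{proof}
Conjugation by $a$ preserves $\s_0$, which equals $\g_0$ by
Proposition~\ref{zero}. So $a$ extends to an automorphism of
$\Lie b=\g_0\oplus\uu$ that fixes $\Lie a$ pointwise. We denote
complexifications by a superscript $c$. Choose a Cartan subalgebra $\Lie t$ of
$\g_0^c$; it contains $\Lie a$ and is a Cartan subalgebra of $\g^c$. Let $\rho$
denote restriction to $\Lie a$. Choose a base $\Pi$ of the roots of $\g^c$ with
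$\rho(\Pi)\subseteq\Delta\cup\{0\}$, and root vectors $e_\phi$ for $\phi\in\Pi$.
Then $\Pi_0=\Pi\cap\rho^{-1}(0)$ is a base for $\g_0^c$, and
$\Pi\setminus\Pi_0$ is the set of lowest weights of the $\g_0^c$-module
$\uu_1^c$. At most two elements of $\Pi$ restrict to a given $\delta\in\Delta$.

After composing $a$ with an element of the group generated by $\exp\g_0^c$, we
may suppose that it preserves $\Lie t$ and $\Pi_0$. It then induces a
permutation $\pi$ of $\Pi$, with $\rho\pi=\rho$ and
$ae_\phi\in\CC e_{\pi\phi}$. We show that $\pi$ is an automorphism of the Dynkin
diagram.

Two nodes $\phi,\psi$ are joined if and only if $[e_\phi,e_\psi]\neq0$ in
$\g^c$. By \eqref{conn}, this is equivalent to $[e_\phi,e_\psi]\neq0$ in
$\Lie b^c$, except perhaps when $\rho\phi=\rho\psi\neq0$. In that case
$\{\phi,\psi\}$ is a whole fibre of $\rho$, and so it is stable under $\pi$.
Hence $\pi$ preserves the underlying graph, which is enough if there are no
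multiple bonds. Suppose that there is one. If $\g^c$ is simple, the graph is a
path and the Satake diagram has no arrows. So $\pi$ fixes $\ell\geq2$ nodes, and
it is the identity. If $\g$ is complex, the diagram consists of two copies of
that of $\Delta$, which $\rho$ identifies. So $\pi$ is the identity or the
exchange of the copies. In all cases $\pi$ is a diagram automorphism.

By the isomorphism theorem, there is $g\in\Aut(\g^c)$ preserving $\Lie t$ with
$ge_\phi=ae_\phi$ for all $\phi\in\Pi$. Since $\rho\pi=\rho$, it preserves each
$\g_\gamma^c$, and so it acts on $\Lie b^c$. There it agrees with $a$ on the
subalgebra generated by the $e_\phi$, which contains $\uu^c$. Undoing the
composition, we find that the original $a$ is induced by an automorphism $g'$ of
$\g^c$ preserving each $\g_\gamma^c$. Such an automorphism is determined by its
restriction to $\n_1^c$, by the invariance of the Killing form and (F1). As this
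restriction is real, $g'$ commutes with complex conjugation. Hence
$g'\in\group G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
By Theorem~\ref{main} we identify the multicontact algebra of any connected open
set with $\Lie f=\q/\nC=\nb_J\oplus\g_0\oplus\uu$. Let $H_0\in\Lie a$ satisfy
$\delta(H_0)=1$ for all $\delta\in\Delta$. Let $\Lie f^{(k)}$ be the sum of the
eigenspaces of $\ad H_0$ with eigenvalue at most $k$. We use the standard fact
that $\bar n\mapsto\Ad(\bar n)H_0$ is a bijection from $\overline{\group N}_J$
onto $H_0+\nb_J$.

We first show that $f$ agrees near any given point with an element of Q. By
Lemma~\ref{smooth}, $f$ is smooth. After composing with translations, we may
suppose that the point is $e$ and that $f(e)=e$. Push-forward by $f$ is an
automorphism $\Phi$ of $\Lie f$. It preserves $\Lie f^{(0)}$, which consists of
the fields that vanish at $e$. It also preserves each
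$\Lie f^{(0)}+\uu_\delta$, which consists of the fields whose value at $e$ is in
$\mc E_\delta$. Hence it preserves $\Lie f^{(1)}$, and with it the spaces
\[
\Lie f^{(k+1)}=\Lie f^{(k)}+[\Lie f^{(1)},\Lie f^{(k)}]\quad(k\geq1),\qquad
\Lie f^{(-1)}=\{Z\in\Lie f^{(0)}:[Z,\Lie f^{(1)}]\subseteq\Lie f^{(0)}\}.
\]
So $\Phi$ induces an automorphism of
$\bigoplus_{k\geq0}\Lie f^{(k)}/\Lie f^{(k-1)}=\g_0\oplus\uu$ that preserves
each $\uu_\delta$. By Lemma~\ref{auto}, we may compose $f$ with an element of
$\group G_0$ and suppose that the induced automorphism is the identity on $\uu$.
By (F3) it is then the identity on $\g_0$, so $\Phi H_0\in H_0+\nb_J$. The group
$\overline{\group N}_J$ fixes $e$ and acts trivially on the quotients
$\Lie f^{(k)}/\Lie f^{(k-1)}$. Composing with one of its elements, we can also
arrange that $\Phi H_0=H_0$. Now $\Phi$ preserves the eigenspaces of $\ad H_0$,
so $\Phi$ itself is the identity on $\uu$. Thus $f$ fixes $e$ and preserves each
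right-invariant vector field. It is therefore the identity near $e$.

Next, suppose that $q\in\group Q$ acts as the identity on a nonempty open subset
of S. After conjugating by an element of N, we may suppose that this subset
contains $e$. Then $q\in\group Q_0$, so $q=\bar ng$ modulo $\group N_{\mc C}$,
with $\bar n\in\overline{\group N}_J$ and $g\in\group G_0$. Moreover $q$ acts
trivially on $\Lie f$. Its action on $H_0$ shows that $\bar n=e$. Then $g$ is
the identity on $\n_1$, so $g=e$. Hence $q\in\group N_{\mc C}$.

The element of $\group Q/\group N_{\mc C}$ that agrees with $f$ near a point is
therefore unique. It is locally constant as a function of the point, and so it
is constant on $\Omega$.
\end{proof}

\section{A remark on contact vector fields}\label{contact}

When $\RR$ is large enough, the sum of the bundles $\mc E_\delta$ already
determines the same Lie algebra. For $\RR=\Sigma_+$ this is contained in
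Yamaguchi's theorem \cite{Ym}. In this section $\g$ has its restricted root
grading.

\begin{prop}\label{cont}
Let $\ell\geq3$. Suppose that $\RR$ contains all positive roots of height at
most four, or of height at most three if $\Sigma$ is of type $A$, $D$ or $E$.
Then the contact vector fields on a nonempty connected open subset of $\group S$
are exactly the elements of $\tau(\q)$.
\end{prop}

\begin{proof}
The pair is ordinary, so $\dim\s=\dim\tau(\q)$. By Theorem~\ref{tanaka}(ii),
applied to the contact structure, it suffices to show that every derivation of
$\uu$ preserving $\uu_1$ lies in $\s_0$. If this fails, decomposing under
$\Lie a$ gives a nonzero derivation $D$ of weight $\delta-\eps$, for distinct
simple roots $\delta,\eps$. It maps $\uu_\eps$ to $\uu_\delta$ and annihilates
the other simple root spaces. Take $X\in\uu_\eps$ with $X'=DX\neq0$.

Let $\zeta\neq\eps$ be a neighbour of $\delta$, if there is one. If not, $\eps$
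is the only neighbour of $\delta$, and we let $\zeta$ be another neighbour of
$\eps$. Put $k=-2(\zeta,\eps)/(\eps,\eps)$ and take $0\neq Z\in\g_\zeta$. Then
$(\ad X)^kZ\neq0$ and $(\ad X)^{k+1}Z=0$ in $\g$. Applying $D$ to the second
relation in $\uu$, we get
\[
\sum_{j=0}^k(\ad X)^{k-j}(\ad X')(\ad X)^jZ=0 .
\]
This relation has height $k+2$, where $k\leq2$ in general and $k\leq1$ in types
$A$, $D$, $E$. By the hypothesis it holds in $\g$. The element $\theta X'$
commutes with $X$ and $Z$, so applying $\ad\theta X'$ and using \eqref{theta}
gives
\[
|X'|^2\Big(\sum_{j=0}^k(\delta,\zeta+j\eps)\Big)(\ad X)^kZ=0 .
\]
No term of the sum is positive, and by the choice of $\zeta$ at least one is
negative. This is a contradiction.
\end{proof}

Neither height can be lowered. Take $\g$ split of type $A_3$, with the roots of
height at most two, or split of type $B_3$, with the roots of height at most
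three and $\delta_3$ short. Let $X_1,X_2,X_3$ be simple root vectors. The
assignment $X_1,X_2\mapsto0$, $X_3\mapsto X_1$ respects the Serre relations of
those heights, so it extends to a derivation of $\uu$. Its flow is contact but
not multicontact.

\section{Two counter-examples}\label{counter}

Let $\mc I$ be the set of positive roots that lie below every maximal root of
$\RR$, and let $\mc D$ be the set of negative roots of $\q$. The conjecture in
\cite[\S4.4]{O1} is that there is always an isomorphism of vector spaces
\begin{equation}\label{conj}
MC(\group S)\cong\q/\nC\oplus
\Big(\nb\Big/\sum_{\gamma\in\mc D\cup(-\mc I)}\g_\gamma\Big).
\end{equation}
In the example that accompanies the conjecture, the second summand is instead
identified with $\sum_{\gamma\in(-\mc I)\setminus\mc D}\g_\gamma$. We consider
both readings. In the two examples below $\RR$ has a single maximal root, so
that $\mc I=\RR$.

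First, let $\g$ be split of type $G_2$, and let $\RR$ consist of all positive
roots but the highest one. The pair is ordinary and $J=\{\alpha\}$. By
Theorem~\ref{main}, $MC(\group S)\cong\q/\nC$ has dimension $5+2+1=8$. The two
readings of \eqref{conj} predict $9$ and $12$.

Secondly, let $\g=\Lie{so}(2,4)$ and $\RR=\{\alpha,\beta,\alpha+\beta\}$. Here
$m_\alpha=2$, $m_\beta=1$ and $J=\{\beta\}$, so $\dim\q/\nC=5+3+1=9$. The two
readings predict $10$ and $13$. But the pair is of type (E2) with
$\RR=\hat\Sigma_+$, so $MC(\group S)\cong\Lie{sl}(4,\R)$ has dimension $15$.

Thus, on either reading, the conjectured dimension is too large in the first
example and too small in the second.

\begin{thebibliography}{99}

\bibitem{Ci} P.~Ciatti, \emph{A Clifford algebra approach to simple Lie algebras
of real rank two. I. The $A_2$ case}, J. Lie Theory \textbf{10} (2000), 53--80.

\bibitem{CDKR1} M.~Cowling, F.~De~Mari, A.~Kor\'anyi and H.~M.~Reimann,
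\emph{Contact and conformal maps on Iwasawa $N$ groups}, Rend. Lincei Mat. Appl.
\textbf{13} (2002), 219--232.

\bibitem{CDKR2} M.~Cowling, F.~De~Mari, A.~Kor\'anyi and H.~M.~Reimann,
\emph{Contact and conformal maps in parabolic geometry. I}, Geom. Dedicata
\textbf{111} (2005), 65--86.

\bibitem{DO} F.~De~Mari and A.~Ottazzi, \emph{Rigidity of Carnot groups relative
to multicontact structures}, Proc. Amer. Math. Soc. \textbf{138} (2010),
1889--1895.

\bibitem{DP} F.~De~Mari and M.~Pedroni, \emph{Toda flows and real Hessenberg
manifolds}, J. Geom. Anal. \textbf{9} (1999), 607--625.

\bibitem{DPS} F.~De~Mari, C.~Procesi and M.~A.~Shayman, \emph{Hessenberg
varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem{Kn} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed.,
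Birkh\"auser, 2002.

\bibitem{KR} A.~Kor\'anyi and H.~M.~Reimann, \emph{Quasiconformal mappings on
the Heisenberg group}, Invent. Math. \textbf{80} (1985), 309--338.

\bibitem{Kr} B.~Kruglikov, \emph{Prolongation rigidity of sub-free Lie
algebras}, arXiv:2603.01643.

\bibitem{Le} J.~Lelmi, \emph{On the smoothness of $C^1$-contact maps in
$C^\infty$-rigid Carnot groups}, arXiv:2006.06772.

\bibitem{O1} A.~Ottazzi, \emph{Multicontact mappings on Hessenberg manifolds},
PhD thesis, Universit\`a di Genova, 2004; arXiv:1001.1083.

\bibitem{O2} A.~Ottazzi, \emph{Multicontact vector fields on Hessenberg
manifolds}, J. Lie Theory \textbf{15} (2005), 357--377.

\bibitem{OW} A.~Ottazzi and B.~Warhurst, \emph{Contact and $1$-quasiconformal
maps on Carnot groups}, J. Lie Theory \textbf{21} (2011), 787--811.

\bibitem{Pa} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et
quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math.
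\textbf{129} (1989), 1--60.

\bibitem{Ta} N.~Tanaka, \emph{On differential systems, graded Lie algebras and
pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\bibitem{Ym} K.~Yamaguchi, \emph{Differential systems associated with simple
graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

\bibitem{YY} K.~Yamaguchi and T.~Yatsui, \emph{Parabolic geometries associated
with differential equations of finite type}, Hokkaido University Preprint Series
in Mathematics \textbf{756} (2005).

\bibitem{Yt} T.~Yatsui, \emph{On pseudo-product graded Lie algebras}, Hokkaido
Math. J. \textbf{17} (1988), 333--343.

\bibitem{Ze} I.~Zelenko, \emph{On Tanaka's prolongation procedure for filtered
structures of constant type}, SIGMA \textbf{5} (2009), 094.

\end{thebibliography}

\end{document}
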